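\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of Bourgain's M\"obius--Walsh correlation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's theorem that the M\"obius function has uniformly small correlation with the Walsh functions on $[0,2^\lambda)$. Small and large weights are treated together: a single binary digit, lying away from both ends of the expansion, is enough to make the type-I and type-II sums cancel. The argument saves $2^{-c\lambda^{1/4}}$ in place of $2^{-\lambda^{1/10}}$, and an optional last step gives $2^{-c\lambda^{1/2}}$. The Liouville function is covered by the same proof.
\end{abstract}

\maketitle

\section*{\S0. Introduction}

Let $X=2^\lambda$, where $\lambda$ is a large integer. The Walsh function attached to a finite set $A$ of non-negative integers is
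\[
w_A(x)=\prod_{j\in A}(-1)^{\lfloor x/2^j\rfloor}\qquad(x\in\mathbb Z).
\]
It records the parity of the sum of those binary digits of $x$ whose positions lie in $A$. In answer to a question of Kalai, Bourgain [B, Theorem 1] proved that
\[
\max_{A\subset\{0,\dots,\lambda-1\}}\Big|\sum_{1\le n<X}\mu(n)w_A(n)\Big|<2^{\lambda-\lambda^{1/10}}\tag{0.1}
\]
for large $\lambda$. The purpose of this note is to give a simpler proof, which also yields a better exponent. Throughout, $f$ is either the M\"obius function or the Liouville function.

\begin{thm}
There is an absolute constant $c>0$ such that, for all large $\lambda$,
\[
\max_{A\subset\{0,\dots,\lambda-1\}}\Big|\sum_{1\le n<X}f(n)w_A(n)\Big|<2^{\lambda-c\lambda^{1/4}}.\tag{0.2}
\]
\end{thm}

The proof of (0.1) in [B] is divided according to the weight $|A|$. Small weights are covered by a theorem of Green [Gr], which combines Vinogradov's exponential sum estimate, ideas of Harman and K\'atai [H-K], and Dirichlet $L$-functions. Large weights are handled by extending the method of Mauduit and Rivat [M-R], using six lemmas on Fourier coefficients, a long type-II case analysis and a two-stage type-I estimate. Pozdnyakov's extension to odd prime bases [P] follows the same plan, and Kalai, Kumar and Volk [K-K-V] extract a weight-dependent bound from the estimates of [B]. M\"ullner and Shubin [M-S] treat digital functions with small Gowers norms in a different way, but Walsh functions of bounded weight do not have that property.

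We look at the position of the elements of $A$ and ignore their number. If $w_A$ involves only the first and last few digits, it is constant on long progressions, and the prime number theorem for moduli $2^t$ applies. Otherwise $A$ contains a position away from both ends. Then $w_A$ cancels along every long progression of small difference, whatever the other elements of $A$ may be (Lemma 1). This settles the type-I sums at once.

For the type-II sums we keep the opening steps of [M-R] and [B]: differencing isolates a window of digits, and high frequencies are removed. The differencing and the carry argument are due to Mauduit and Rivat. The movable window, with its low and high positions, and the frequency cut-off are due to Bourgain. Two changes shorten what follows. First, we bound the diagonal terms by sums along progressions, so that Lemma 1 applies again. This replaces the supremum bound for Fourier coefficients, which is what requires large weight in [B]. Second, we keep the window away from both ends of the expansion. Parseval's identity and an $\ell^1$ bound then dispose of all off-diagonal terms. (Windows truncated on both sides are also combined with Parseval's identity in [M-R2].)

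A standard large sieve argument, which is not needed for Theorem 1, brings the saving up to that of the classical prime number theorem.

\begin{thm}
In Theorem 1, $\lambda^{1/4}$ may be replaced by $\lambda^{1/2}$.
\end{thm}

We do not revisit the bound under GRH that is also given in [B].

Apart from elementary facts such as $\sum_{n\le Y}\tau(n)^2\ll Y(\log Y)^3$, where $\tau$ is the divisor function, the proof of Theorem 1 quotes one result. For some absolute $c>0$ and all $Y\ge2$,
\[
\sum_{n\le Y}\mu(n)\chi(n)\ll Ye^{-c\sqrt{\log Y}}\tag{0.3}
\]
for every Dirichlet character $\chi$ of modulus $2^t\le e^{c\sqrt{\log Y}}$. This is the classical consequence of the zero-free region, these moduli having no exceptional zeros; see [M-V, \S11.3] or [Gr, Theorem 4.1]. The earlier proof relies on it too, and we use it only when $A$ has no element away from the ends.

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. All implied constants are absolute.

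\section*{1. Two Fourier estimates for Walsh functions}

Put $\phi_i(t)=|\sin\pi t|$ if $i\in A$, and $\phi_i(t)=|\cos\pi t|$ otherwise. Summing over one digit at a time gives
\[
\Phi_{A,r}(\theta):=2^{-r}\Big|\sum_{0\le x<2^r}w_A(x)e(x\theta)\Big|=\prod_{0\le i<r}\phi_i(2^i\theta).\tag{1.1}
\]
The doubling argument in the first lemma is familiar from work on integers with missing digits; see for instance [Ma].

\begin{lemma}
Let $r>s\ge1$ be integers and suppose that $A$ meets $[s,r)$. Then
\[
\Phi_{A,r}(a/q)\le2^{-\lfloor r/s\rfloor/10}\qquad(a\in\mathbb Z,\ 1\le q\le2^s).\tag{1.2}
\]
If also $r\ge10s^2$, and $J$ is an arithmetic progression of difference at most $2^s$ lying within $2^{r+s}$ consecutive integers, then
\[
\Big|\sum_{x\in J}w_A(x)\Big|\le3\cdot2^r.\tag{1.3}
\]
\end{lemma}

\begin{proof}
Let $\theta=a/q$ be in lowest terms. If $q$ is a power of $2$, then $\phi_j(2^j\theta)=0$ for $j\in A\cap[s,r)$, and (1.2) holds.

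Otherwise $\|2^i\theta\|\ge2^{-s}$ for all $i\ge0$. Since $\|2t\|=2\|t\|$ when $\|t\|<1/4$, any $s$ consecutive indices include an $i$ with $\|2^{i+1}\theta\|\ge1/4$. For this $i$, the distance from $2^i\theta$ to $\frac12\mathbb Z$ is at least $1/8$, so $\phi_i(2^i\theta)\le\cos(\pi/8)<2^{-1/10}$. This proves (1.2).

For (1.3), cut $\mathbb Z$ into blocks $[2^rt,2^r(t+1))$, and note that $w_A(2^rt+x)=w_A(2^rt)w_A(x)$ for $0\le x<2^r$. Let $q$ be the difference of $J$. Detecting a residue class modulo $q$ by additive characters, we see that a complete block contributes at most $2^r\max_a\Phi_{A,r}(a/q)\le2^{r-s}$. There are at most $2^s$ complete blocks and at most two incomplete ones.
\end{proof}

The second lemma is Lemma 3 of [B] with a shift added, and we reproduce its proof. Bounds of this kind for the sum of digits go back to Fouvry and Mauduit [F-M].

\begin{lemma}
For all $A$, all $r\ge0$ and all real $\theta$,
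\[
\sum_{0\le k<2^r}\Phi_{A,r}(\theta+k2^{-r})\le2\cdot2^{0.45r}.\tag{1.4}
\]
\end{lemma}

\begin{proof}
This is trivial for $r\le1$. For $r\ge2$ we have
\[
\Phi_{A,r}(t)=\phi_0(t)\phi_1(2t)\Phi_{A',r-2}(4t),\qquad A'=\{i\ge0:i+2\in A\},
\]
and the last factor is unchanged by $t\mapsto t+\frac14$. As $\phi_1(2t)^2+\phi_1(2t+\frac12)^2=1$, Cauchy's inequality gives
\begin{align*}
&\sum_{a=0}^3\phi_0(t+\tfrac a4)\phi_1(2t+\tfrac a2)\\
&\qquad=\sqrt{1+|\sin2\pi t|}\;\phi_1(2t)+\sqrt{1+|\cos2\pi t|}\;\phi_1(2t+\tfrac12)\le\sqrt{2+\sqrt2}.
\end{align*}
This is less than $2^{0.9}$, so (1.4) follows by induction from $r-2$ to $r$.
\end{proof}

\section*{2. Type-II sums}

Let $L=2^\rho$, $M=2^u$ and $N=2^v$, where the exponents are integers with
\[
\rho\ge3,\qquad u,v\ge50\rho^2,\qquad u+v=\lambda.
\]
Suppose that $A$ has an element $j\in[8\rho,\lambda-8\rho)$. We show that, for all $\alpha_m,\beta_n\in[-1,1]$,
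\[
T:=\sum_{\substack{1\le m<2M,\ 1\le n<2N\\ mn<X}}\alpha_m\beta_nw_A(mn)\ll\lambda XL^{-1/2}.\tag{2.1}
\]
By symmetry we may assume $M\le N$. Note that $M\ge L^{150}$.

The window of digits will be $[K,K+u+3\rho)$, where
\[
K=\begin{cases}4\rho&\text{if }j<u,\\ \min(j,v)-4\rho&\text{if }j\ge u.\end{cases}
\]
In both cases
\[
4\rho\le K\le v-4\rho,\qquad4\rho\le j-K<u-4\rho.\tag{2.2}
\]
Put $Q=ML^3$, $P=2^KQ$ and $D=L^2Q$. Here $P$ is the period of the window and $D$ will be the frequency cut-off. The bounds on $K$ give
\[
P\le X/L,\qquad D\le P/L^2.\tag{2.3}
\]

\medskip
\noindent\emph{Differencing.}
Let $(z_n)$ be a real sequence supported in $[1,2N)$. Average $\sum z_n$ over the shifts $n\mapsto n+\ell2^K$, $0\le\ell<L$, and apply Cauchy's inequality. Since $L2^K\le N$, we obtain van der Corput's inequality in the form
\[
\Big|\sum_nz_n\Big|^2\le\frac{3N}L\sum_{|\ell|<L}\Big(1-\frac{|\ell|}L\Big)\sum_nz_nz_{n+\ell2^K}.
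\]
Apply Cauchy's inequality to the sum over $m$ in $T$, and then use this with $z_n=\beta_nw_A(mn)1_{mn<X}$. The result is
\[
T^2\ll\frac{X^2}L+X\max_{1\le\ell<L}S_\ell(w_A),\tag{2.4}
\]
where, with $h=\ell2^K$ and $I_n=\{1\le m<2M:m(n+h)<X\}$,
\[
S_\ell(w)=\sum_{1\le n<2N}\Big|\sum_{m\in I_n}w(mn)\,w(mn+mh)\Big|.
\]
Fix $\ell$. It remains to prove $S_\ell(w_A)\ll\lambda^2X/L$.

\medskip
\noindent\emph{Passing to a trigonometric polynomial.}
The factor of $w_A$ coming from the window is the $P$-periodic function
\[
g(x)=w_B(\lfloor x/2^K\rfloor),\qquad B=\{0\le i<u+3\rho:i+K\in A\}.
\]
Let $\hat g(k)=P^{-1}\sum_{0\le x<P}g(x)e(-kx/P)$. Writing $x=2^Ky+z$ and summing the geometric series over $0\le z<2^K$, we find
\[
|\hat g(k)|\le b(k)\min(1,Q/|k|)\qquad(|k|\le P/2),
\]
where $b(k)=\Phi_{B,u+3\rho}(k/Q)$. The function $b$ has period $Q$. Over one period, $\sum b(k)^2=1$ by Parseval and $\sum b(k)\le2Q^{0.45}$ by Lemma 2.

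Let $W$ be the Fej\'er mean
\[
W(x)=\sum_{|k|<D}\gamma_ke(kx/P),\qquad\gamma_k=(1-|k|/D)\,\hat g(k).
\]
The Fej\'er kernel is non-negative with mean $1$, so $W$ is a convex combination of integer translates of $g$. In particular $|W|\le1$. Moreover
\[
\sum_k|\gamma_k|^2\le1,\qquad\Big(\sum_k|\gamma_k|\Big)^2\ll L^4Q^{0.9}\le L^7M^{0.9}.\tag{2.5}
\]
By Parseval, summing over $k$ in blocks of length $Q$,
\[
\frac1P\sum_{0\le x<P}|g(x)-W(x)|^2\le\sum_{k\in\mathbb Z}\frac{b(k)^2Q^2}{\max(D,|k|)^2}\ll\frac QD=L^{-2}.
\]

The number $mh$ is a multiple of $2^K$ smaller than $2P/L^2$. Adding it to $x$ changes no digit outside the window, unless the fractional part of $x/P$ is at least $1-2L^{-2}$. Hence
\[
|w_A(x)w_A(x+mh)-W(x)W(x+mh)|\le E(x)+E(x+mh),
\]
where $E(x)=|g(x)-W(x)|+2\cdot1_{\{x/P\}\ge1-2L^{-2}}$. The function $E$ has period $P$, which divides $X$, and mean square $O(L^{-2})$. Each $x<X$ occurs at most $\tau(x)$ times as $mn$ and at most $\tau(x)$ times as $m(n+h)$. So Cauchy's inequality gives
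\[
|S_\ell(w_A)-S_\ell(W)|\le2\sum_{1\le x<X}\tau(x)E(x)\ll\lambda^{3/2}X/L.\tag{2.6}
\]
To estimate $S_\ell(W)$ we expand
\[
W(mn)W(mn+mh)=\sum_{k,k'}\gamma_k\gamma_{k'}\,e\Big(m\,\frac{(k+k')n+k'h}P\Big).
\]

\medskip
\noindent\emph{The terms with $k+k'=0$.}
Since $2D\le P$, these add up to
\[
\frac1P\sum_{0\le x<P}W(x)W(x+mh).
\]
As $W$ is an average of translates of $g$, the sum of this over $m\in I_n$ is at most
\[
\max_x\Big|\sum_{m\in I_n}g(x+mh)\Big|=\max_y\Big|\sum_{m\in I_n}w_B(y+\ell m)\Big|\le\frac{6M}L
\]
in absolute value. The last step is (1.3) with $s=2\rho$ and $r=u-\rho+1\ge10s^2$; by (2.2), the element $j-K$ of $B$ lies in $[s,r)$. These terms therefore contribute $O(X/L)$ to $S_\ell(W)$.

\medskip
\noindent\emph{The terms with $k+k'=d\ne0$.}
Here $|d|<2D$. After summing the geometric series in $m$, the pair $(k,k')$ contributes $O(|\gamma_k\gamma_{k'}|R(d))$, where
\[
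R(d)=\sup_{\xi\in\mathbb R}\sum_{1\le n<2N}\min\big(M,\|dn/P+\xi\|^{-1}\big).
\]
Suppose that $q\le P$ is such that any $q$ consecutive multiples of $d/P$ are $\frac1{2q}$-separated modulo $1$. Splitting the range of $n$ into blocks of length $q$, and using $M\le N$, we get
\[
R(d)\ll\Big(\frac Nq+1\Big)(M+q\lambda)\ll\lambda X\Big(\frac1q+\frac1M+\frac qX\Big).
\]
If $j<u$, take $q=P/\gcd(d,P)$. Then $q\le P=ML^7$, so $q/X\le L^7/M$. If $j\ge u$, take $q=\lfloor P/|d|\rfloor$. Then $q\gg P/D\ge M/L^6$, and $q/X\le1/(L|d|)$ by (2.3). In both cases
\[
R(d)\ll\lambda X\Big(\frac{L^7}M+\delta(d)\Big),\qquad\delta(d)=\frac{\gcd(d,P)}P+\frac1{L|d|}.
\]
At most $4D/2^i$ of the $d$ in question are divisible by $2^i$, so (2.3) gives
\[
\sum_{0<|d|<2D}\delta(d)\ll\frac{\lambda D}P+\frac\lambda L\ll\frac\lambda L.
\]
For each $d$ we have $\sum_k|\gamma_k\gamma_{d-k}|\le1$, by Cauchy's inequality and the first bound in (2.5). We use this for $\delta(d)$, and the second bound in (2.5) for $L^7/M$. The total contribution to $S_\ell(W)$ is then
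\[
\ll\lambda X\big(L^{14}M^{-0.1}+\lambda/L\big)\ll\lambda^2X/L,
\]
because $M\ge L^{150}$.

Thus $S_\ell(W)\ll\lambda^2X/L$. With (2.6) and (2.4), this proves (2.1).

\section*{3. Type-I sums and proof of the theorems}

We first note that, for some absolute $c_0>0$,
\[
\sum_{\substack{n\le Y\\ n\equiv a\ (\mathrm{mod}\ 2^t)}}f(n)\ll X2^{-c_0\sqrt\lambda}\qquad\text{for all }a,\ t\text{ and }Y\le X.\tag{3.1}
\]
For $f=\mu$ and odd $a$, this follows from (0.3) by orthogonality, and it is trivial when the modulus is too large for (0.3). Even classes reduce to odd ones, since $\mu(2n)$ equals $-\mu(n)$ for odd $n$ and $0$ for even $n$. The Liouville function is $\sum_{d^2\mid n}\mu(n/d^2)$; we apply the bound for $\mu$ at scale $X/d^2$ when $d\le X^{1/4}$, and the trivial bound for larger $d$.

Let $\rho\ge3$ and $s$ be integers, to be chosen below, such that
\[
s\ge8\rho,\qquad3s\le c_0\sqrt\lambda,\qquad20s^2\le\lambda,\qquad U:=2^{50\rho^2}\le X^{1/4}.\tag{3.2}
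\]
Put $L=2^\rho$ and $\Sigma=\sum_{1\le n<X}f(n)w_A(n)$.

Suppose first that $A$ does not meet $[s,\lambda-s)$. Fixing the lowest $s$ and the highest $s$ digits divides $[0,X)$ into $4^s$ progressions of difference $2^s$, and $w_A$ is constant on each. By (3.1),
\[
\Sigma\ll4^sX2^{-c_0\sqrt\lambda}\le X2^{-s}.\tag{3.3}
\]

From now on suppose that $A$ meets $[s,\lambda-s)$. Write $f=f_1+f_2$ and $\mu=\mu_1+\mu_2$, where $f_1,\mu_1$ are the restrictions to $n<U$. Expanding $f_2=\mu*1*f_2$ gives Vaughan's identity
\[
f=f_1+\mu_1*(1*f)-\mu_1*f_1*1+\mu_2*(1*f_2).
\]
The function $1*f$ is the indicator of $\{1\}$ or of the squares. So the first two terms contribute $O(U\sqrt X)=O(X^{3/4})$ to $\Sigma$.

The last term contributes
\[
\sum_{\substack{m,n\ge U\\ mn<X}}\mu(m)\beta_nw_A(mn),\qquad\beta=1*f_2,\quad|\beta_n|\le\tau(n).
\]
The part with $\tau(n)>L^{1/4}$ is at most $L^{-1/4}\sum_{n<X}\tau(n)^2X/n\ll\lambda^4XL^{-1/4}$ in absolute value. Split the rest into at most $\lambda$ dyadic ranges $M\le m<2M$, and put $N=X/M$. A non-empty range has $M,N\ge U$. Hence (2.1), applied with $\beta_nL^{-1/4}$, bounds its sum by $O(\lambda XL^{-1/4})$. Altogether,
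\[
\Sigma\ll\lambda^4X2^{-\rho/4}+T_{\mathrm I},\qquad T_{\mathrm I}=\sum_{d_1,d_2<U}\Big|\sum_{\substack{1\le x<X\\ d_1d_2\mid x}}w_A(x)\Big|.\tag{3.4}
\]

\begin{proof}[Proof of Theorem 1]
Take $\rho=\lfloor\varepsilon\lambda^{1/4}\rfloor$ and $s=150\rho^2$, so that $2^s=U^3$. Conditions (3.2) hold if $\varepsilon>0$ is a small absolute constant and $\lambda$ is large. By (1.3) with $r=\lambda-s$,
\[
T_{\mathrm I}\le3U^2X2^{-s}=3X/U.
\]
So (3.3) and (3.4) give $\Sigma\ll\lambda^4X2^{-\rho/4}$ for every $A$. This proves (0.2), and with it (0.1).
\end{proof}

For Theorem 2 only the estimate of $T_{\mathrm I}$ changes. We average over the moduli by the large sieve, as in [F-M] and [Ma]. If $F$ is a trigonometric polynomial of degree at most $H$ and the points $\theta_\nu$ are $1/H$-separated modulo $1$, then
\[
\sum_\nu|F(\theta_\nu)|\le H\int_0^1|F|+\int_0^1|F'|\ll H\int_0^1|F|.\tag{3.5}
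\]
The first inequality is Gallagher's [Ga], and the second is Bernstein's inequality in $L^1$.

\begin{proof}[Proof of Theorem 2]
Take $\rho=\lfloor\varepsilon\sqrt\lambda\rfloor$ and $s=8\rho$. Again (3.2) holds for small $\varepsilon$. Detect the condition $d_1d_2\mid x$ by additive characters and put the fractions in lowest terms. The term $x=0$ costs at most $U^2$ in all, and $\sum_{d<U^2,\,q\mid d}\tau(d)/d\ll\lambda^2\tau(q)/q$. Therefore
\[
T_{\mathrm I}\ll U^2+\lambda^2X\sum_{q<U^2}\frac{\tau(q)}q\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\Phi_{A,\lambda}(a/q).
\]
For $q\le2^s$, (1.2) gives $\Phi_{A,\lambda}(a/q)\le2^{-2s}$. These $q$ contribute $O(s2^{-s})$ to the double sum.

Now consider $2^{i-1}<q\le2^i$, where $2^s<2^i\le U^2$. Then $2i\le\lambda$, so $\Phi_{A,\lambda}\le\Phi_{A,2i}$ by (1.1). The fractions $a/q$ are $4^{-i}$-separated. By (3.5) and by (1.4) integrated over $\theta$,
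\[
\sum_{q,a}\Phi_{A,2i}(a/q)\ll4^i\int_0^1\Phi_{A,2i}\ll2^{0.9i}.
\]
As $\tau(q)/q\ll2^{-0.95i}$, this range contributes $O(2^{-i/20})$. Summing over $i>s$, we obtain $T_{\mathrm I}\ll\lambda^2X2^{-s/20}$. Once more (3.3) and (3.4) give $\Sigma\ll\lambda^4X2^{-\rho/4}$ for every $A$, which is Theorem 2.
\end{proof}

\end{document}
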